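\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\operatorname{wt}}

\title{A Short Proof of the Tu--Deng Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Tu--Deng conjecture, which was
first proved in 2026.  We write the pair count as a sum of monomials
$u^i(1-u)^j$, evaluated at $u=1/2$, over representations of $t$ with digits
$-1,0,1$.  A summation by parts expresses the derivative of each monomial in
terms of single carries.  The carries cancel except where the digit sum changes
from $0$ to $-1$, and the terms that remain are at least as large at $u$ as at
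$1-u$ when $0\le u\le1/2$.  One integration then gives the bound.
\end{abstract}

\section{The Tu--Deng conjecture and its earlier proofs}\label{sec:intro}
Write $\wt(n)$ for the number of ones among the binary digits of an integer
$n\ge0$.  Throughout, $k\ge2$, $M=2^k-1$, $1\le t<M$, and
\[
 S_{t,k}=\bigl\{(a,b):0\le a,b<M,\quad a+b\equiv t\pmod M,\quad
 \wt(a)+\wt(b)<k\bigr\}.
\]

\begin{conjecture}[Tu--Deng]\label{TD}
For all such $k$ and $t$ we have $|S_{t,k}|\le2^{k-1}$.
\end{conjecture}

Tu and Deng \cite{TuDeng} needed this bound to show that certain Boolean
functions have optimal algebraic immunity.  Cusick, Li and St\u anic\u a
\cite{CLS} settled several families of $t$.  Spiegelhofer and Wallner \cite{SW}
proved the bound for almost all $t$ and showed that it implies Cusick's
sum-of-digits conjecture.  Cheng \cite{Cheng} proved the latter in 2026 by
counting marked deletions in subsequences of a binary word.

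Three proofs of Conjecture~\ref{TD} followed.  Liu, Luo and Xie \cite{LLX}
extract a factor $X+Y-1$ from an enumerator of cyclic carries, identify the
quotient with a language defined by subsequences and lexicographic order, and
apply marked deletion.  Cusick \cite{Cusick} obtains the same quotient from the
trace of a matrix product, and proves inequalities between its coefficients by
means of determinant recurrences and a differential identity.  The proof of
Yuan, Hu, Zhang, Zhang and Wu \cite{Yuan} also determines the cases of equality.
It is described in \cite{ChengEq} as an integral argument based on pivotal
groups.  We know that proof only from its abstract and from this description,
so we cannot compare it with ours in detail.

The proof below uses no matrices, factorization, subsequences, coefficient
inequalities or grouping of pivotal configurations, and it relies on no earlier
result.  It does use several earlier ideas.  Adding $1$ to our digits gives a
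cyclic form of the hyperbinary expansions that Drmota, Kauers and Spiegelhofer
\cite{DKS} applied to Cusick's conjecture, and a carry is the usual rewriting
rule for such expansions.  Our monomials are the terms of the trace polynomial
in \cite{Cusick}, and our exceptional word $d^*$ accounts for the extra monomial
that has to be treated separately in \cite{Cusick,LLX}.  Differentiation in a
bias parameter is familiar from the Margulis--Russo formula (see \cite{Russo}),
and in view of \cite{Yuan} we claim no novelty for the use of an integral.  Our
contribution is the flow identity of Lemma~\ref{lem:flow}.  It was suggested by
the positive differential decomposition \cite[Theorem~5.1]{Cusick}, but it holds
for one monomial at a time and leads directly to the bound.

Section~\ref{sec:signed} expresses $|S_{t,k}|$ through a polynomial $F$.
Section~\ref{sec:flow} proves the flow identity.  Section~\ref{sec:end} shows
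that $F(1/2)\le1/2$ and obtains the conjecture.

\section{Signed binary words and the pair count}\label{sec:signed}
A \emph{representation} is a word $d=(d_0,\ldots,d_{k-1})$ with digits in
$\{-1,0,1\}$ such that
\[
 \sum_{i=0}^{k-1}d_i2^i\equiv t\pmod M.
\]
Subscripts are taken modulo $k$.  Let $u$ be a variable and put $v=1-u$.  If a
word $y$ has $i$ digits $1$, $j$ digits $-1$ and any number of zeros, define its
\emph{digit sum} and its \emph{monomial} by
\[
 \sigma(y)=i-j,\qquad \mu(y)=u^iv^j.
\]

The words of length $k$ with no zero digit are given by $d_i=2e_i-1$, where the
$e_i$ are the bits of an integer $e\in[0,M]$.  Such a word is a representation
when $2e\equiv t\pmod M$.  Since $M$ is odd and $t\not\equiv0$, there is exactly
one such $e$.  Thus exactly one representation has no zero digit, and we call it
$d^*$.  Put $\chi=1$ if $\sigma(d^*)<0$ and $\chi=0$ otherwise, and define
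\[
 F(u)=\sum_{d\ne d^*,\ \sigma(d)<0}\mu(d),
\]
where $d$ runs over representations.

\begin{lemma}[Pair count]\label{lem:count}
We have $F(0)=1$, $F(1)=0$ and $|S_{t,k}|=2^kF(1/2)+\chi$.
\end{lemma}

\begin{proof}
A word with negative digit sum contains a $-1$, so $F(1)=0$.  At $u=0$ only
words with no digit $1$ contribute, and each contributes $1$.  The only such
representation is obtained by negating the bits of $M-t$.  It has a negative
digit sum and a zero digit, because $0<M-t<M$.  Hence $F(0)=1$.

Given $a,b\in[0,M]$ with bits $a_i,b_i$, put $d_i=a_i+b_i-1$.  Then
\[
 \sum_{i=0}^{k-1}d_i2^i=a+b-M,\qquad \sigma(d)=\wt(a)+\wt(b)-k.
\]
So $(a,b)\in S_{t,k}$ if and only if $d$ is a representation with $\sigma(d)<0$;
note that this inequality excludes $a=M$ and $b=M$.  A word $d$ with $z$ zeros
comes from exactly $2^z$ pairs, and $2^z$ is the value of $2^k\mu(d)$ at
$u=1/2$.  Summing over $d$, with $z=0$ for $d^*$, gives the formula.
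\end{proof}

\section{Carries and the flow identity}\label{sec:flow}
A \emph{carry} at position $q$ starts at a representation $d$ and changes the
digits $(d_q,d_{q+1})$ by one of the rules
\[
 \text{(A)}\quad(1,0)\longrightarrow(-1,1),
 \qquad\qquad
 \text{(B)}\quad(1,-1)\longrightarrow(-1,0).
\]
Both rules subtract $2$ from $d_q$ and add $1$ to $d_{q+1}$.  Since
$2^k\equiv1\pmod M$, the rules and their inverses take representations to
representations, also when $q=k-1$.  Every carry lowers the digit sum by $1$.

Let $\ell_q=\ell_q(d)$ be the number of consecutive nonzero digits at the
beginning of the list
\[
 d_q,\ d_{q-1},\ \ldots,\ d_{q-k+2}.
\]
This list omits $d_{q+1}$, so $\ell_q$ has the same positive value before and
after a carry at $q$.  Define the \emph{flow} of a carry $c$ at $q$ to be
\[
 \varphi(c)=\ell_q\,\mu(y),
\]
where $y$ consists of the $k-2$ digits that $c$ leaves unchanged.

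\begin{lemma}[Flow identity]\label{lem:flow}
For every representation $d$,
\begin{equation}\label{flow}
 \sum_{c\text{ starts at }d}\varphi(c)-\sum_{c\text{ ends at }d}\varphi(c)
 =\begin{cases}
   \dfrac{\mathrm d}{\mathrm du}\,\mu(d),&d\ne d^*,\\[6pt]
   0,&d=d^*.
  \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda_q=1/u$, $0$ or $-1/v$ according as $d_q=1$, $0$ or $-1$.  The
derivative of $\mu(d)$ is then $\mu(d)\sum_q\lambda_q$.

We claim that position $q$ contributes $\mu(d)\,\ell_q(\lambda_q-\lambda_{q+1})$
to the left side of \eqref{flow}.  If $d_q=0$ or $d_q=d_{q+1}$, this expression
vanishes, and no carry at $q$ starts or ends at $d$.  In the other four cases
there is exactly one such carry.  Using $1/u+1/v=1/(uv)$, we read off the claim
from the following table.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$(d_q,d_{q+1})$ & $(1,0)$ & $(1,-1)$ & $(-1,1)$ & $(-1,0)$\\
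\midrule
the carry & starts at $d$ & starts at $d$ & ends at $d$ & ends at $d$\\
$\mu(d)/\mu(y)$ & $u$ & $uv$ & $uv$ & $v$\\
$\lambda_q-\lambda_{q+1}$ & $1/u$ & $1/(uv)$ & $-1/(uv)$ & $-1/v$\\
\bottomrule
\end{tabular}
\end{center}
The left side of \eqref{flow} is therefore
\[
 \mu(d)\sum_{q\bmod k}\ell_q(\lambda_q-\lambda_{q+1})
 =\mu(d)\sum_{q\bmod k}(\ell_q-\ell_{q-1})\lambda_q.
\]
If $d$ has a zero digit, then $\ell_q-\ell_{q-1}=1$ whenever $d_q\ne0$, so the
last sum equals $\sum_q\lambda_q$.  If $d=d^*$, then every $\ell_q$ equals $k-1$,
so the sum is $0$.
\end{proof}

\section{From the flow identity to the conjecture}\label{sec:end}
Call a carry \emph{critical} if it takes the digit sum from $0$ to $-1$.

\begin{lemma}[Midpoint bound]\label{lem:mid}
We have $F(1/2)\le1/2$, and the inequality is strict if some critical carry uses
rule \textup{(A)}.
\end{lemma}

\begin{proof}
Add \eqref{flow} over all representations $d$ with $\sigma(d)<0$.  A carry
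between two of them occurs once with each sign, so only the critical carries
remain:
\[
 -F'(u)=G(u),\qquad\text{where}\quad G(u)=\sum_{c\text{ critical}}\varphi(c).
\]
A critical carry starts at a word with $m$ digits $1$ and $m$ digits $-1$, for
some $m\ge1$.  Its flow is
\[
 \ell_q(uv)^{m-1}v\quad\text{under rule (A)},\qquad
 \ell_q(uv)^{m-1}\quad\text{under rule (B)}.
\]
Replacing $u$ by $1-u$ interchanges $u$ and $v$.  Hence $G(u)-G(1-u)$ is the sum
of $\ell_q(uv)^{m-1}(v-u)$ over the critical carries that use rule (A).  Each of
these terms is positive for $0<u<1/2$.  Since $F(0)=1$ and $F(1)=0$,
\[
 1-2F(1/2)=\int_0^{1/2}G(u)\,\mathrm du-\int_{1/2}^1G(u)\,\mathrm du
 =\int_0^{1/2}\bigl(G(u)-G(1-u)\bigr)\,\mathrm du,
\]
and both assertions follow.
\end{proof}

\begin{theorem}[Tu--Deng conjecture]\label{thm:TD}
If $k\ge2$ and $1\le t<2^k-1$, then $|S_{t,k}|\le2^{k-1}$.
\end{theorem}

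\begin{proof}
If $\chi=0$, this follows at once from Lemmas~\ref{lem:count} and~\ref{lem:mid}.

Suppose that $\chi=1$, that is, $\sigma(d^*)<0$.  Start from the ordinary binary
expansion of $t$ and apply rule (A) as long as possible.  The pair $(-1,0)$ does
not occur at the start, and rule (A) never creates it.  A representation is not
identically zero, so as long as a zero digit remains, the pair $(1,0)$ occurs
and we can continue.  Each step removes one zero, so the process ends at $d^*$.
The digit sum falls in steps of $1$ from $\wt(t)>0$ to $\sigma(d^*)<0$, and
therefore one of these carries is critical.  Lemmas~\ref{lem:count}
and~\ref{lem:mid} now give
\[
 |S_{t,k}|=2^kF(1/2)+1<2^{k-1}+1.
\]
Since $|S_{t,k}|$ is an integer, the theorem follows.
\end{proof}

\begin{remark}
As an illustration, let $k=4$ and $t=3$.  Then $d^*=(1,-1,-1,1)$ and $\chi=0$.
The representations with negative digit sum are $(-1,0,-1,1)$ and $(0,0,-1,-1)$,
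so $F=uv^2+v^2$.  There are two critical carries.  One starts at $(-1,0,1,0)$,
uses rule (A) and has flow $v$.  The other starts at $d^*$, uses rule (B) and
has flow $3uv$.  Indeed $-F'=v+3uv$, and $|S_{3,4}|=16F(1/2)=6$.
\end{remark}

\end{document}
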